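# A short proof that intrinsic linking and knotting are arbitrarily complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flapan, Mellor and Naimi proved that every embedding of a sufficiently large complete graph in $\mathbb R^3$ contains an $n$-component link whose pairwise linking numbers, and whose components' second Conway coefficients, are all large in absolute value. We deduce this from the Conway–Gordon–Sachs theorem for $K_6$ by applying the product pigeonhole principle twice. All components are chosen at once, and one argument handles both linking and knotting.

## 1. Introduction

Embeddings are tame, as usual. A *cycle* is a simple closed curve in a graph, $a_2$ is the coefficient of $z^2$ in the Conway polynomial, and $[m]=\{1,\dots,m\}$.

**Theorem** (Flapan–Mellor–Naimi [FMN, Theorem 2]). *For all positive integers $n$ and $\alpha$ there is an $r$ such that every embedding of $K_r$ in $\mathbb R^3$ contains an oriented link $Q_1\cup\dots\cup Q_n$ with*
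$$|\operatorname{lk}(Q_i,Q_j)|\ge\alpha\ \text{ for all } i\ne j,\qquad |a_2(Q_i)|\ge\alpha\ \text{ for all } i.$$

**Previous work.** Conway and Gordon [CG] and Sachs [S] showed that every embedding of $K_6$ contains a nontrivial link. Conway and Gordon also showed that every embedding of $K_7$ contains a nontrivial knot. In larger complete graphs, Flapan [Fla] found two-component links with large $|\operatorname{lk}|$ and, separately, knots with large $|a_2|$; see also [ST]. Fleming [Fle] found non-split links with many knotted components.

The proof of the theorem in [FMN] consists of three successive recursions:

1. The first builds a complete bipartite pattern of linked cycles.
2. The second builds pairwise linked cycles, one at a time.
3. The third makes the components knotted, one at a time, while keeping the linking numbers large. It uses an identity of Taniyama and Yasuhara [TY].

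Tuffley [T] extended the linking statement to higher dimensions and to linking numbers of prescribed divisibility. His proof follows the first two recursions and does not treat knotting. I know of no proof of the full theorem other than that of [FMN].

**What is new.** The contribution is a proof that needs none of these recursions. We write down a single family of links, indexed by the points of a grid. If every link in the family failed, the pigeonhole principle would make one of the invariants $\operatorname{lk}(Q_i,Q_j)$ or $a_2(Q_i)$ constant on the corners of a box in the grid. But each of these invariants has a strictly positive mixed difference on every box.

No result of [FMN] is used. The only theorem about spatial graphs that we quote is the one for $K_6$.

## 2. Standard tools

Fix a diagram of the embedded graph, and regard directed paths and oriented cycles as integral 1-chains. For oriented edges $e$ and $f$, let $\langle e,f\rangle$ be the sum of the signs of the crossings at which $e$ passes over $f$. Extend this bilinearly. We apply it only to pairs of chains with no common edge.

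We use three facts.

**(F1)** [CG, S] Every embedding of $K_6$ contains two disjoint triangles with nonzero linking number.

**(F2)** For disjoint oriented cycles $C$ and $D$, we have $\operatorname{lk}(C,D)=\langle C,D\rangle=\langle D,C\rangle$. This is the usual diagrammatic definition of the linking number.

**(F3)** (Polyak–Viro [PV1, PV2].) Travel once around an oriented knot diagram, starting at a point that is not a crossing. Then $a_2=\sum\varepsilon(c)\varepsilon(c')$, where $\varepsilon$ denotes the sign of a crossing and the sum is over the ordered pairs of crossings $(c,c')$ whose four passages occur in the order
$$\text{under at } c,\quad \text{over at } c',\quad \text{over at } c,\quad \text{under at } c'.$$

The appendix recalls the short derivation of (F3) from the skein relation. We also need the classical product pigeonhole principle (see [GRS]).

**Lemma.** *For all positive integers $d,k,m$ there is an $N=N(d,k,m)$ such that every colouring of $[N]^d$ with $k$ colours is constant on some product $U_1\times\dots\times U_d$ of $m$-element subsets of $[N]$.*

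*Proof.* For $d=1$ take $N=km$. To pass from $d$ to $d+1$, put $L=N(d,k,m)$ and $N=mk^{L^d}\ge L$. Each layer $[L]^d\times\{x\}$, for $x\in[N]$, is coloured in one of $k^{L^d}$ ways. So some $m$ layers are coloured identically. Let $U_{d+1}$ index these layers, and apply the case $d$ to their common colouring. ∎

## 3. Proof of the theorem

Put
$$k=(2\alpha-1)\,\frac{n(n+1)}2,\qquad M=N(4n,\,k,\,2),\qquad r=6\,N(6,\,6!,\,2nM),$$
and fix an embedding of $K_r$.

### Step 1. Two families of triangles

Divide the vertices into six sets $V_1,\dots,V_6$ of equal size. By (F1), for each $(x_1,\dots,x_6)\in V_1\times\dots\times V_6$ there is a permutation $\sigma$ of $[6]$ such that
$$\operatorname{lk}\big(x_{\sigma(1)}x_{\sigma(2)}x_{\sigma(3)},\ x_{\sigma(4)}x_{\sigma(5)}x_{\sigma(6)}\big)>0.$$
Here a triangle is oriented by the order in which its vertices are written, so the sign can be arranged by reversing one triangle.

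Colour each 6-tuple by one such $\sigma$. The Lemma gives sets $U_i\subseteq V_i$ of size $2nM$ on whose product $\sigma$ is constant. After renumbering the sets, we may assume that $\sigma$ is the identity.

Split $U_1\cup U_2\cup U_3$ into $2nM$ disjoint oriented triangles $x_1x_2x_3$ with $x_i\in U_i$, and call them *$A$-triangles*. Likewise split $U_4\cup U_5\cup U_6$ into $2nM$ *$B$-triangles* $x_4x_5x_6$. Then
$$\operatorname{lk}(A,B)>0\quad\text{for every $A$-triangle $A$ and every $B$-triangle $B$.}\tag{1}$$

### Step 2. A grid of links

Divide the triangles into $4n$ blocks of size $M$, labelled by $(i,p)\in[n]\times[4]$. Use $A$-triangles for $p=1,2$ and $B$-triangles for $p=3,4$.

Fix $i$. List the oriented triangles of the blocks $(i,1),\dots,(i,4)$, block by block, as $u_1v_1w_1,\ \dots,\ u_{4M}v_{4M}w_{4M}$. Form the oriented cycle
$$u_1w_1\,u_2w_2\,\cdots\,u_{4M}w_{4M}\,u_1 .$$
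Replacing the edge $u_sw_s$ by the *detour* $u_sv_sw_s$ adds the $s$-th triangle to this cycle, as a chain.

For $t=(t_{ip})\in[M]^{4n}$, let $Q_i(t)$ be the cycle obtained by taking the detours at the first $t_{ip}$ triangles of block $(i,p)$, for $p=1,\dots,4$. Since all the triangles are disjoint, $Q_1(t)\cup\dots\cup Q_n(t)$ is an oriented link for every $t$.

The vertices $u_1,u_{M+1},u_{2M+1},u_{3M+1}$ cut $Q_i(t)$ into four consecutive paths $P_{i1},\dots,P_{i4}$. The path $P_{ip}$ depends only on $t_{ip}$.

### Step 3. No invariant is constant on a box

A *box* is a set $\prod_{i,p}\{a_{ip},b_{ip}\}\subseteq[M]^{4n}$ with $a_{ip}<b_{ip}$ for all $i,p$. Fix a box. For a function $g$ on it, put
$$\Delta_{ip}\,g=g|_{t_{ip}=b_{ip}}-g|_{t_{ip}=a_{ip}}.$$
These operators commute, and $\Delta_{ip}$ annihilates every function that does not depend on $t_{ip}$.

The chain $Z_{ip}=\Delta_{ip}P_{ip}$ is the sum of the triangles in positions $a_{ip}+1,\dots,b_{ip}$ of block $(i,p)$. It is therefore a nonempty sum of $A$-triangles if $p\le2$, and a nonempty sum of $B$-triangles if $p\ge3$. By (1) and (F2), pairing a sum of one kind with a sum of the other kind, in either order, gives a positive number.

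*Linking.* For $i\neq j$, (F2) and bilinearity give
$$\Delta_{i1}\Delta_{j3}\operatorname{lk}(Q_i,Q_j)=\langle Z_{i1},Z_{j3}\rangle>0.\tag{2}$$

*Knotting.* Fix $i$ and drop it from the notation. Apply (F3) to $Q=P_1P_2P_3P_4$, starting at $u_1$. Let $S_{p_1p_2p_3p_4}$ be the sum of the terms whose four passages lie on $P_{p_1},P_{p_2},P_{p_3},P_{p_4}$ respectively. Then
$$a_2(Q)=\sum_{1\le p_1\le p_2\le p_3\le p_4\le 4}S_{p_1p_2p_3p_4}.$$

Each summand depends only on the paths named in its subscript, because these paths determine the crossings involved, their signs and the order of the passages. So $\Delta_p$ annihilates every summand whose subscript omits $p$. Hence $\Delta_1\Delta_2\Delta_3\Delta_4$ annihilates every summand except $S_{1234}$.

In $S_{1234}$, the crossing $c$ is any crossing of $P_3$ over $P_1$, and $c'$ is any crossing of $P_2$ over $P_4$. The required order of passages is then automatic. Thus $S_{1234}=\langle P_3,P_1\rangle\langle P_2,P_4\rangle$, and
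$$\Delta_1\Delta_2\Delta_3\Delta_4\,a_2(Q)=\langle Z_3,Z_1\rangle\,\langle Z_2,Z_4\rangle>0.\tag{3}$$

By (2) and (3), none of the $n(n+1)/2$ functions
$$t\mapsto\operatorname{lk}(Q_i(t),Q_j(t))\quad(i<j),\qquad t\mapsto a_2(Q_i(t))$$
is constant on any box.

### Step 4. Conclusion

Suppose that at every $t\in[M]^{4n}$ one of these functions has absolute value less than $\alpha$. Colour $t$ by the name of one such function together with its value at $t$. There are $2\alpha-1$ possible values, so at most $k$ colours are used.

By the choice of $M$, some box is monochromatic. One of the functions is then constant on that box, contradicting Step 3.

So for some $t$ all the functions have absolute value at least $\alpha$, and $Q_1(t)\cup\dots\cup Q_n(t)$ is the required link. ∎

## 4. Comparison and credit

The table shows what replaces each part of the original proof, numbered as in the arXiv version of [FMN].

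| Task | In [FMN] | Here |
|---|---|---|
| Complete bipartite linking | Lemma 1 (row reduction mod 2), iterated in Proposition 1 | One colouring (Step 1) |
| Control of signs | Repeated discarding and reorienting in Lemmas 2 and 5 | Part of the same colouring |
| Large pairwise linking numbers | Lemma 2 and the induction over multipartite patterns in Theorem 1 | Equation (2) and Step 4 |
| Large $\lvert a_2\rvert$ | Lemma 4, using Theorem 1 and quoting [TY] | Equation (3) and Step 4 |
| All conditions together | The case analysis of Lemma 3 and the recursion of Lemma 5 | No further argument |

The saving comes from Step 4, which needs the mixed differences only to be nonzero. We never construct large linking numbers as an intermediate step, and we never have to preserve one inequality while arranging another. As in [FMN], the resulting $r$ is computable but enormous.

Several ingredients have earlier sources.

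- Stringing cycles together and adding an initial segment of them is a device used in [FMN]. There one cycle varies at a time while the others stay fixed.
- The equality in (3) is a signed form of the Taniyama–Yasuhara identity for the doubled 4-cycle [TY]. We derived it directly from (F3).
- Ramsey-type colouring of tuples of vertices goes back, for spatial graphs, to Negami [N], who applied it to straight-line embeddings.

## Appendix. Proof of (F3)

This is the standard descending-diagram argument; see [PV2]. It uses only that $a_2$ vanishes on the unknot and satisfies the skein relation
$$a_2(K_+)-a_2(K_-)=\operatorname{lk}(L_1,L_2),$$
where $L_1\cup L_2$ is obtained by the oriented smoothing of the crossing [K].

Write $S(D)$ for the sum in (F3) for a based diagram $D$. Call a crossing *bad* if it is first met as an underpass. In every pair counted by $S$, the first crossing is bad and the second is not. We induct on the number of bad crossings. If there are none, then $D$ is descending, hence unknotted, and $S(D)=0=a_2(D)$.

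Otherwise let $c$ be the first bad crossing met, and switch it to obtain $D'$. Pairs not involving $c$ contribute equally to $S(D)$ and $S(D')$. No pair involving $c$ is counted in $D'$, because there $c$ is not bad and no bad crossing is met before it. In $D$, the crossing $c$ can only be the first member of a counted pair. Therefore
$$S(D)-S(D')=\varepsilon(c)\sum_{c'}\varepsilon(c'),$$
where $c'$ runs over the crossings whose overpass lies between the two passages through $c$ and whose underpass comes after both.

Smooth $c$. Let $L_1$ be the component formed by the part between the two passages, and let $L_2$ be the other component. A crossing of $L_1$ over $L_2$ cannot have its underpass before the first passage through $c$, since it would then be an earlier bad crossing. So the crossings $c'$ are exactly those of $L_1$ over $L_2$, and
$$S(D)-S(D')=\varepsilon(c)\operatorname{lk}(L_1,L_2)=a_2(D)-a_2(D').$$
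Since $D'$ has fewer bad crossings, $S(D')=a_2(D')$. Hence $S(D)=a_2(D)$. ∎
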